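\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\X}{\widetilde{X}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A spectral decomposition of the attractor of arbitrary\\ piecewise contracting maps of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the asymptotic dynamics of a piecewise contracting interval map with $N$ pieces, with no assumption on its branches or on the orbits of its one-sided limits. The attractor is a finite union of periodic orbits, transitive Cantor sets and orbits of one-sided limits. There are at most $3^{N-1}$ different $\omega$-limit sets, and at most $\max\{N,2^{N-2}\}$ if the orbits of the one-sided limits avoid the boundaries of the pieces. Both bounds are attained by maps with $C^\infty$ branches. The decomposition into minimal components of Calder\'on, Catsigeras and Guiraud extends to all piecewise monotone maps, but it is false for $C^\infty$ branches: the attractor can have isolated non-periodic points, and its transitive Cantor sets can be nested according to any finite partial order.
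\end{abstract}

\section{Introduction}

Let $X=[c_0,c_N]$ be a compact interval and let $\Delta=\{c_1<\dots<c_{N-1}\}$, with $N\geq2$, be a set of interior points. They cut $X$ into the \emph{contraction pieces} $X_1=[c_0,c_1)$, $X_2=(c_1,c_2)$, \dots, $X_N=(c_{N-1},c_N]$. We call $f:X\to X$ a \emph{piecewise contracting interval map} (PCIM) when it is $\lambda$-Lipschitz on each piece, for some $\lambda\in(0,1)$. The \emph{branch} $f_i$ is the continuous extension of $f|_{X_i}$ to $\overline{X_i}$, and $D$ is the set of the values taken by the branches at the endpoints of their domains.

The values of $f$ on $\Delta$ will play no role. The forward orbit $\Orb(x)$ is always stopped at its first point in $\Delta$, and $\X$ denotes the set of points whose orbit is never stopped. By a \emph{limit set} we mean the $\omega$-limit set $\omega(x)$ of a point $x\in\X$. Every limit set is contained in the \emph{attractor}
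\[
\Lambda:=\bigcap_{n\geq1}\Lambda_n,\qquad\text{where}\quad \Lambda_0:=X\quad\text{and}\quad\Lambda_{n+1}:=\overline{f(\Lambda_n\setminus\Delta)}.
\]

An attractor that avoids $\Delta$ consists of finitely many periodic orbits \cite{CGMU}. Periodic behavior is also typical: Nogueira, Pires and Rosales \cite{NPR} proved that, for arbitrary Lipschitz branches and almost every position of $\Delta$, all orbits converge to one of at most $N$ periodic orbits. For $N=2$, Gambaudo and Tresser \cite{GT} described the dynamics, periodic or not, in terms of rotations. For globally injective maps with any number of pieces, there are at most $N$ periodic orbits \cite{NP}, and the non-periodic itineraries are eventually those of interval exchanges \cite{P}.

The most general description of the attractor that we know is due to Calder\'on, Catsigeras and Guiraud \cite{CCG}. They assume that $f$ is injective on each piece and that $D\subset\X$. They prove that $\Lambda$ is the union of $N_1$ periodic orbits and $N_2$ minimal Cantor sets, that each limit set is one of these components, and that $N_1+2N_2\leq2(N-1)$. Finitely many local extrema can be allowed by adding them to $\Delta$, provided that the hypothesis $D\subset\X$ still holds. Under a further separation hypothesis, $\Lambda$ has dimension zero \cite{CV}; see also \cite{GN}. The purpose of this paper is to remove both hypotheses of \cite{CCG}, and to determine what becomes of the conclusions.

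We need some terminology to state the results.

\begin{definition}[Sides and rays]
Each $c\in\Delta$ has two \emph{sides}, $c^-$ and $c^+$, and $S$ is the set of the $2(N-1)$ sides. For $s=c^\pm$ we put $c(s):=c$, and we let $d(s)$ be the limit of $f$ at $c$ from that side. The \emph{ray} of $s$ is $R_s:=\Orb(d(s))$. The side $s$ is a \emph{connection} if $R_s$ meets $\Delta$.

Let $I_{c^-}(r):=[c-r,c)$ and $I_{c^+}(r):=(c,c+r]$. For $A\subset X$, we let $\Sigma(A)$ be the set of the sides $s$ such that $A$ meets $I_s(r)$ for every $r>0$. For $x\in\X$ we write $\Sigma(x):=\Sigma(\Orb(x))$.
\end{definition}

If $D\subset\X$, then there is no connection.

\begin{definition}[Transitive and minimal sets]
A Cantor set is \emph{transitive} if it is equal to $\overline{\Orb(x)}$ for some $x\in\X$. Following \cite{CCG}, a set $A$ is \emph{$\X$-minimal} if $\overline{\Orb(x)}=A$ for all $x\in A\cap\X$, and it is \emph{pseudo-invariant} if it contains a one-sided limit of $f$ at each of its points.
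\end{definition}

Our main result has no hypothesis on the map.

\begin{theorem}\label{MAIN}
Let $f$ be a PCIM with $N$ pieces. Then $f$ has finitely many periodic orbits $\Orb_1,\dots,\Orb_{N_1}$ in $\X$ and finitely many transitive Cantor sets $K_1,\dots,K_{N_2}$, and the following holds.

\noindent 1) The attractor has box dimension zero, and there is a set $S_0\subset S$ such that
\begin{equation}\label{DECOMP}
\Lambda=\Bigg(\bigcup_{i=1}^{N_1}\Orb_i\Bigg)\cup\Bigg(\bigcup_{j=1}^{N_2}K_j\Bigg)\cup\Bigg(\bigcup_{s\in S_0}R_s\Bigg).
\end{equation}

\noindent 2) Let $x\in\X$. If $\Sigma(x)=\emptyset$, then $\omega(x)$ is one of the $\Orb_i$. Otherwise $\omega(x)=\bigcup_{s\in\Sigma(x)}\overline{R_s}$.

\noindent 3) There are at most $3^{N-1}$ limit sets.

\noindent 4) Each $K_j$ is pseudo-invariant, it is equal to $\overline{R_s}$ for at least two sides $s$, and $\Sigma(K_j)$ contains both sides of some point of $\Delta$. Moreover, $N_1+2N_2\leq N$.

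\noindent 5) Suppose that there is no connection. Then one can take $\#S_0\leq N-2$, and there are at most $\max\{N,2^{N-2}\}$ limit sets. If $K_j$ contains no other $K_i$, then it is $\X$-minimal and $K_j=\overline{R_s}$ for every $s\in\Sigma(K_j)$.
\end{theorem}

Three features of this statement are absent from \cite{CCG}: the rays in \eqref{DECOMP}, the Cantor sets that are only transitive, and the exponential number of limit sets. None of them can be avoided.

\begin{theorem}\label{SHARP}
There exist PCIM with $C^\infty$ branches of each of the following kinds.

\noindent 1) For every $N\geq2$, a map with $N$ pieces and exactly $3^{N-1}$ limit sets.

\noindent 2) For every $N\geq2$, a map with $N$ pieces, $D\subset\X$ and exactly $2^{N-2}$ limit sets. Its attractor is the disjoint union of an $\X$-minimal Cantor set and $N-2$ infinite rays made of isolated points.

\noindent 3) For every finite partially ordered set $P\neq\emptyset$, a map with $D\subset\X$ whose transitive Cantor sets, ordered by inclusion, form a copy of $P$. If $P$ has a least element, one can take $N=2\,\#P$.

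\noindent In 1) and 2), each limit set is the $\omega$-limit set of all the points of some open interval.
\end{theorem}

The map that sends each piece to its midpoint has $N$ limit sets. So the bounds in parts 3) and 5) of Theorem \ref{MAIN} are optimal for every $N$. We also see exactly when the decomposition of \cite{CCG} breaks down if $D\subset\X$ is kept and injectivity is dropped. For $N=2$ it remains true. For $N=3$ a transitive Cantor set is still minimal, but the attractor and the limit sets may contain a ray of isolated points. From $N=4$ on, a transitive Cantor set need not be minimal.

In contrast, the hypothesis $D\subset\X$ is not needed to obtain minimal components. We say that $f$ is \emph{piecewise monotone} if each piece is a finite union of intervals on which $f$ is monotone, not necessarily strictly. A \emph{singular periodic orbit} is a set $\{x_k:k\in\mathbb Z/p\mathbb Z\}$ that meets $\Delta$ and such that $x_{k+1}$ is a one-sided limit of $f$ at $x_k$ for all $k$.

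\begin{theorem}\label{MONOTONE}
Let $f$ be a piecewise monotone PCIM with $N$ pieces. Then every $K_j$ is $\X$-minimal, and there are singular periodic orbits $P_1,\dots,P_{N_0}$ such that the limit sets are exactly the sets $P_l$, $\Orb_i$ and $K_j$. The attractor is their union, and $N_0+N_1+2N_2\leq N$.
\end{theorem}

\begin{remark}
In Theorem \ref{MONOTONE} the local extrema are not counted in $N$. The theorem applies when the branches are real analytic, or $C^\infty$ without flat points, on the closed pieces. By Theorem \ref{SHARP}, smoothness alone is not enough.
\end{remark}

Our main tool is a finite graph that describes the returns to a neighborhood of $\Delta$. When the neighborhood shrinks, the graph changes by sliding one edge along another. This procedure is modelled on Rauzy induction \cite{R} and on the renormalization of maps with two pieces \cite{GT}. The description of limit sets by one-sided limits comes from \cite{CCG}, and has a counterpart for typical points of non-flat $C^2$ maps in \cite{BPP}. Our use of the connectedness of $X$ is in the spirit of the count of periodic orbits in \cite{NPR}.

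In Section \ref{ROUTE} we prove Theorem \ref{MAIN}, assuming a statement on the cycles of the graph (Theorem \ref{CYCLES}). That statement is proved in Section \ref{PROOFCYCLES}. In Section \ref{PROOFSHARP} we construct smooth maps from prescribed sequences of slides, and deduce Theorem \ref{SHARP}. Section \ref{PROOFMONO} contains the proof of Theorem \ref{MONOTONE}.

\section{Route of the proof of Theorem \ref{MAIN}}\label{ROUTE}

We write $z_1(s)=d(s),z_2(s),\dots$ for the successive points of $R_s$, and we put $G_s:=\overline{R_s}$ and $\Sigma(s):=\Sigma(R_s)$. Note that $\Sigma(\overline A)=\Sigma(A)$ for every $A\subset X$. A side $s$ that is not a connection is called \emph{trapped} if $\Sigma(s)=\emptyset$ and \emph{accumulating} otherwise. It is \emph{recurrent} if $s\in\Sigma(s)$. We shall often use that
\begin{equation}\label{FOLLOW}
|y-p|<\dist(p,\Delta)\quad\Longrightarrow\quad y\notin\Delta\ \text{ and }\ |f(y)-f(p)|\leq\lambda|y-p|.
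\end{equation}

\subsection{Periodic orbits and return systems}

\begin{lemma}\label{PERIODIC}
a) If $x\in\X$ and $\Sigma(x)=\emptyset$, then $\omega(x)$ is a periodic orbit contained in $\X$.

\noindent b) Let $\Orb\subset\X$ be a periodic orbit and $\rho:=\dist(\Orb,\Delta)$. Every $y$ with $\dist(y,\Orb)<\rho$ belongs to $\X$ and satisfies $\omega(y)=\Orb$. Moreover, $\Orb=\omega(d(s))$ for some trapped side $s$. In particular, $N_1$ is finite.
\end{lemma}

\begin{proof}
a) Let $\rho:=\dist(\Orb(x),\Delta)>0$. By compactness, there are $m$ and $p$ such that $\lambda^p\leq1/2$ and $|f^{m+p}(x)-f^m(x)|\leq\rho/4$. Let $B$ be the closed ball of $X$ with center $f^m(x)$ and radius $\rho/2$. By \eqref{FOLLOW}, $B\subset\X$ and $f^p$ is a $\frac12$-Lipschitz map of $B$ into itself. The orbit of its fixed point is $\omega(x)$.

b) The first assertion follows from \eqref{FOLLOW}. Choose $p\in\Orb$ and $c\in\Delta$ with $|p-c|=\rho$, and let $s$ be the side of $c$ that faces $p$. No point of $\Delta$ lies between $c$ and $p$, so $|d(s)-f(p)|\leq\lambda\rho<\rho$. Hence $d(s)\in\X$ and $\omega(d(s))=\Orb$, and $s$ is trapped.
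\end{proof}

We fix $r_0>0$ so small that:
\begin{enumerate}
\item[(a)] the intervals $[c-r_0,c+r_0]$, $c\in\Delta$, are pairwise disjoint and contained in $X$;
\item[(b)] $\dist(G_s,\Delta)>2r_0$ for every trapped side $s$;
\item[(c)] $R_s\cap I_t(r_0)=\emptyset$ whenever $t\notin\Sigma(s)$.
\end{enumerate}
If $s$ is trapped and $y\in I_s(r)$ with $r\leq r_0$, then $|f^j(y)-z_j(s)|\leq\lambda^jr$ for all $j\geq1$. So the orbit of $y$ never returns within $r_0$ of $\Delta$, and $\omega(y)=\omega(d(s))$.

\begin{definition}[Return system]\label{SYSTEM}
A \emph{return system of radius} $r\in(0,r_0]$ assigns to each non-trapped side $s$ an integer $n_s\geq1$ and a point $\tau(s)\in\Delta$ such that
\begin{enumerate}
\item[(i)] $\overline{f^j(I_s(r))}\cap\Delta=\emptyset$ for $1\leq j<n_s$;
\item[(ii)] $f^{n_s}(I_s(r))\subset[\tau(s)-r,\tau(s)+r]$;
\item[(iii)] $z_{n_s}(s)=\tau(s)$ if $s$ is a connection, and $\lambda^{n_s}\leq1/3$ if $s$ is accumulating.
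\end{enumerate}
For a trapped side we put $\tau(s):=\omega(d(s))$. The \emph{graph} $\Gamma$ of the system is the directed graph whose vertices are the points of $\Delta$ and the orbits $\Orb_1,\dots,\Orb_{N_1}$, and whose edges are the sides. The edge $s$ goes from $c(s)$ to $\tau(s)$.
\end{definition}

By (i), for $1\leq j\leq n_s$ the map $f^j$ is $\lambda^j$-Lipschitz on $I_s(r)$ and has limit $z_j(s)$ at $c(s)$.

\begin{lemma}
There is a return system of radius $r$ for every sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Fix $j_0$ with $\lambda^{j_0}\leq1/3$. Take $r$ smaller than the distance to $\Delta$ of all the non-final points of the rays of connections, and of the first $j_0$ points of the other rays. If $s$ is a connection, let $z_{n_s}(s)=\tau(s)$ be the final point of its ray. If $s$ is accumulating, let $n_s$ be the first $j$ such that $z_j(s)$ is at distance at most $r/2$ from a point $\tau(s)$ of $\Delta$. Then $n_s>j_0$. In both cases $\dist(z_j(s),\Delta)>\lambda^jr$ for $1\leq j<n_s$, so \eqref{FOLLOW} gives (i). Property (iii) is clear, and (ii) holds because $\lambda^{n_s}r\leq r$ in the first case and $r/2+r/3\leq r$ in the second.
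\end{proof}

Given a return system, the orbit of a point $y\in I_s(r)$ describes a directed \emph{walk} in $\Gamma$, whose first edge is $s$. If $s$ is trapped, the walk ends with this edge. Otherwise it reaches the vertex $\tau(s)$ at time $n_s$. If $f^{n_s}(y)=\tau(s)$, it ends there. If not, $f^{n_s}(y)\in I_t(r)$ for a side $t$ of $\tau(s)$, and we continue with the edge $t$. Two properties follow from (i) and (b).
\begin{enumerate}
\item[(W1)] Each point $f^j(y)$ of the orbit, $j\geq1$, is within $r$ of $R_t$, where $t$ is the last edge started before time $j$.
\item[(W2)] There is $\epsilon\in(0,r]$, depending only on the system, such that the orbit is within $\epsilon$ of a point $c\in\Delta$ only at times when the walk is at the vertex $c$.
\end{enumerate}
We call a nonempty set of edges \emph{strongly connected} if some closed directed walk uses all of these edges and no other.

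\subsection{Decomposition of the limit sets and of the attractor}

\begin{lemma}\label{OMEGA}
Let $x\in\X$ with $\Sigma(x)\neq\emptyset$.

\noindent a) If $t\in\Sigma(x)$, then $t$ is not trapped, $G_t\subset\omega(x)$ and $\Sigma(t)\subset\Sigma(x)$.

\noindent b) If $\Orb(x)\cap I_t(r)=\emptyset$ for all $t\notin\Sigma(x)$, then $\Sigma(x)$ is strongly connected in the graph of every return system of radius $r$.

\noindent c) $\omega(x)=\bigcup_{t\in\Sigma(x)}G_t$.
\end{lemma}

\begin{proof}
a) The orbit enters $I_t(r_0)$ infinitely often, so $t$ is not trapped. Along a subsequence it converges to $c(t)$ from the side $t$, so $d(t)\in\omega(x)$. Since $f$ is continuous outside $\Delta$ and $\omega(x)$ is closed, $G_t\subset\omega(x)$. Therefore $\Sigma(t)\subset\Sigma(\overline{\Orb(x)})=\Sigma(x)$.

b) The orbit enters $I_s(r)$ for some $s\in\Sigma(x)$. From then on, its walk uses only edges of $\Sigma(x)$. The walk is infinite, because $x\in\X$ and these edges are not trapped. By (W2), it uses each of them infinitely often.

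c) The hypothesis of b) holds for all small $r$. By (W1), the orbit then stays eventually within $r$ of $\bigcup_{t\in\Sigma(x)}G_t$. Let $r\to0$ and use a).
\end{proof}

\begin{lemma}\label{DESCENT}
Let $x\in\X$ with $\Sigma(x)\neq\emptyset$.

\noindent a) The set $\omega(x)$ is the union of the rays $R_t$ with $t\in\Sigma(x)$ and of the sets $G_t$ with $t\in\Sigma(x)$ recurrent.

\noindent b) If $\Sigma(x)$ contains no recurrent side, then there is $y\in\X$ such that $\Sigma(y)$ is a nonempty subset of $\Sigma(x)$ made of connections.
\end{lemma}

\begin{proof}
If $t\in\Sigma(x)$ is a connection, then $G_t=R_t$. If $t\in\Sigma(x)$ is neither a connection nor recurrent, then $G_t=R_t\cup\omega(d(t))$ and $\emptyset\neq\Sigma(d(t))\subset\Sigma(x)\setminus\{t\}$. Both assertions follow from Lemma \ref{OMEGA} by induction on $\#\Sigma(x)$.
\end{proof}

Let $Y_n$ be the set of the points $z$ such that $z,\dots,f^{n-1}(z)\notin\Delta$. Since $f$ is continuous on the open set $X\setminus\Delta$, an induction gives $\Lambda_n=\overline{f^n(Y_n)}$.

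\begin{lemma}\label{DIM}
The attractor has box dimension zero.
\end{lemma}

\begin{proof}
Let $D_n$ consist of the first $n$ points of the orbit of each element of $D$, so that $\#D_n\leq2Nn$. We claim that each $y\in f^n(Y_n)$ is within $\lambda^n\diam X$ of some $p\in D_n$. This is clear for $n=1$. Suppose that it holds for $y$, and that $y\in X_i$. If $p\in X_i$, put $p':=p$. Otherwise let $p'$ be the endpoint of $X_i$ that lies between $y$ and $p$. In both cases $f_i(p')\in D_{n+1}$ and $|f(y)-f_i(p')|\leq\lambda|y-p|$, which proves the claim. So $\Lambda$ is covered by $2Nn$ intervals of length $2\lambda^n\diam X$, for every $n$.
\end{proof}

\begin{lemma}\label{CANTOR}
The transitive Cantor sets are exactly the sets $G_s$ with $s$ recurrent. They are pseudo-invariant limit sets. For recurrent $s$ and $t$, we have $G_s\subset G_t$ if and only if $\Sigma(s)\subset\Sigma(t)$.
\end{lemma}

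\begin{proof}
Let $s$ be recurrent. By Lemma \ref{OMEGA}, $G_s=\omega(d(s))$. The ray accumulates on $\Delta$ without meeting it, so its points are distinct and $G_s$ is perfect. By Lemma \ref{DIM}, it is a Cantor set. We have $f(G_s\setminus\Delta)\subset G_s$. A point of $G_s\cap\Delta$ has a side $t\in\Sigma(s)$, and then $d(t)\in G_s$. So $G_s$ is pseudo-invariant.

Conversely, let $K=\overline{\Orb(x)}$ be a Cantor set, with $x\in\X$. Then $K=\omega(x)$ and $\Sigma(x)\neq\emptyset$. Remove from $K$ the sets $G_t$ with $t\in\Sigma(x)$ recurrent. By Lemma \ref{DESCENT}, what remains is a countable open subset of $K$, hence is empty. Thus $x$ belongs to one of these sets $G_t$, and $K\subset G_t\subset K$.

Finally, $G_s\subset G_t$ implies $\Sigma(s)\subset\Sigma(t)$. The latter implies $s\in\Sigma(t)$, hence $G_s\subset\omega(d(t))=G_t$.
\end{proof}

\begin{theorem}\label{ATTRACTOR}
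Let $S^*:=\bigcap_{n\geq1}\Sigma(\Lambda_n)$. Then
\[
\Lambda=\bigcup_{i=1}^{N_1}\Orb_i\ \cup\bigcup_{s\in S^*}G_s.
\]
\end{theorem}

\begin{proof}
Call $\Omega$ the right-hand side. If $s\in S^*$, then $d(s)\in\Lambda_{n+1}$ for all $n$. As $\Lambda$ is closed and $f(\Lambda\setminus\Delta)\subset\Lambda$, we get $G_s\subset\Lambda$. Hence $\Omega\subset\Lambda$.

The sets $\Sigma(\Lambda_n)$ decrease, so $\Sigma(\Lambda_m)=S^*$ for some $m$. Take a return system of radius $r$ so small that $\Lambda_m\cap I_t(r)=\emptyset$ for $t\notin S^*$. Let $V$ be the open $r$-neighborhood of $\Delta\cup\Orb_1\cup\dots\cup\Orb_{N_1}$. By Lemma \ref{PERIODIC}, every orbit meets $V$. The points whose orbit meets $V$ in at most $k$ steps form an open set. By compactness, this set is $X$ for some $k$.

Let $n:=m+k+1$ and $z\in Y_n$. The points $f^m(z),\dots,f^{n-1}(z)$ belong to $\Lambda_m\setminus\Delta$, and one of them is in $V$. If it is within $r$ of some $\Orb_i$, then so is $f^n(z)$. Otherwise it starts a walk whose edges, before time $n$, all belong to $S^*$, and (W1) applies. In both cases $f^n(z)$ is within $r$ of $\Omega$. So $\Lambda_n$, and therefore $\Lambda$, lies in the closed $r$-neighborhood of $\Omega$. Let $r\to0$.
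\end{proof}

A \emph{cycle} of a directed graph is a real function on its edges whose incoming and outgoing sums agree at each vertex. If the graph is connected, with the orientations ignored, the cycles form a vector space of dimension $\#\text{edges}-\#\text{vertices}+1$. For a transitive Cantor set $K$, let
\[
E_K:=\{s\in S: s\in\Sigma(s)=\Sigma(K)\}.
\]
By Lemma \ref{CANTOR}, this is the nonempty set of the recurrent sides $s$ such that $G_s=K$. We postpone the proof of the next result to Section \ref{PROOFCYCLES}.

\begin{theorem}\label{CYCLES}
Let $\Gamma$ be the graph of a return system.

\noindent 1) $\Gamma$ is connected.

\noindent 2) For each transitive Cantor set $K$, there are two cycles of $\Gamma$ supported in $\Sigma(K)$ whose restrictions to $E_K$ are linearly independent.
\end{theorem}

\subsection{Proof of Theorem \ref{MAIN}}

The finiteness of $N_1$ and $N_2$ follows from Lemmas \ref{PERIODIC} and \ref{CANTOR}. There are finitely many sets of the form $\Sigma(x)$. By Lemma \ref{OMEGA}, we can fix a return system in whose graph $\Gamma$ all the nonempty ones are strongly connected.

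\medskip
\noindent 1) The dimension is given by Lemma \ref{DIM}. For $s\in S^*$ we have $G_s\subset\Lambda$, hence $\Sigma(s)\subset S^*$. Also, $G_s$ is either $R_s$ or $R_s\cup\omega(d(s))$. Theorem \ref{ATTRACTOR} and Lemmas \ref{PERIODIC}, \ref{DESCENT} and \ref{CANTOR} therefore give \eqref{DECOMP} with $S^*$ in place of $S_0$. Since $R_s\subset K_j$ when $s\in\Sigma(K_j)$, we can take
\[
S_0:=S^*\setminus\big(\Sigma(K_1)\cup\dots\cup\Sigma(K_{N_2})\big).
\]

\noindent 2) This is contained in Lemmas \ref{PERIODIC} and \ref{OMEGA}.

\medskip
\noindent 3) In $\Gamma$, redirect each trapped side $s$ so that it becomes a loop at $c(s)$, and delete the vertices $\Orb_i$. We get a graph on $\Delta$ with two edges leaving each vertex. To each $\Orb_i$ associate $\{s\}$, where $s$ is a trapped side with $\omega(d(s))=\Orb_i$. To each other limit set $\omega(x)$ associate $\Sigma(x)$, for one choice of $x$. By part 2), different limit sets receive different strongly connected sets of edges. So it is enough to count these sets.

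Let $H$ be one of them. Its vertices lie in a single class $C$ of mutually accessible vertices. For $v\in C$, define a nonempty set $\phi_H(v)$ of edges leaving $v$ as follows. If $v$ is a vertex of $H$, take the edges of $H$ that leave $v$. Otherwise, take the first edge of a shortest directed path from $v$ to a vertex of $H$. In the graph on $C$ formed by all these edges, the vertices of $H$ are exactly those that are accessible from every vertex. Hence $\phi_H$ determines $H$. There are three possible values of $\phi_H(v)$ for each $v$, so the number of sets $H$ is at most $\sum_C3^{\#C}\leq3^{N-1}$.

\medskip
\noindent 4) Pseudo-invariance is in Lemma \ref{CANTOR}. By Theorem \ref{CYCLES}, $\#E_{K_j}\geq2$, and the strongly connected set $\Sigma(K_j)$ has more edges than vertices. So two of its edges leave the same point of $\Delta$.

Since $\Gamma$ is connected, its space of cycles has dimension $2(N-1)-(N-1+N_1)+1=N-N_1$. Number the Cantor sets so that $K_j\subset K_i$ implies $j\leq i$. If $i<j$, then $\Sigma(K_i)\cap E_{K_j}=\emptyset$, because a common element would give $K_j\subset K_i$. Let $Z_0$ be the space of the cycles supported on connections; these vanish on every $E_{K_j}$. Consider a basis of $Z_0$ together with the $2N_2$ cycles given by Theorem \ref{CYCLES}. Restricting a linear relation successively to $E_{K_{N_2}},\dots,E_{K_1}$, we see that they are linearly independent. Thus
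\begin{equation}\label{RANK}
\dim Z_0+N_1+2N_2\leq N.
\end{equation}

\noindent 5) Suppose that there is no connection. If $s\in S_0$, then $c(s)\in\Lambda$. The rays and the orbits $\Orb_i$ avoid $\Delta$, so $c(s)$ belongs to some $K_j$, and the other side of $c(s)$ belongs to $\Sigma(K_j)$. Hence $S_0$ contains at most one side of each point of $\Delta$. If it is nonempty, then $N_2\geq1$, and by part 4) it contains no side of some point of $\Delta$. So $\#S_0\leq N-2$.

By Lemma \ref{DESCENT}, every nonempty $\Sigma(x)$ now contains a recurrent side. Let $K_1,\dots,K_m$ be, after renumbering, the Cantor sets that contain no other one, and put $M_i:=\Sigma(K_i)$. If $t\in M_i$, then $t$ is accumulating, so $\Sigma(t)$ contains a recurrent side $u$. From $G_u\subset G_t\subset K_i$ we obtain
\begin{equation}\label{MINCLASS}
G_t=K_i\quad\text{and}\quad\Sigma(t)=M_i\qquad\forall\,t\in M_i.
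\end{equation}
Let $x\in K_i\cap\X$. By Lemma \ref{PERIODIC} b), the infinite limit set $K_i$ contains no periodic orbit of $\X$. So $\emptyset\neq\Sigma(x)\subset M_i$, and $\omega(x)=K_i$ by part 2). Hence $K_i$ is $\X$-minimal.

It remains to count the limit sets. If $m=0$, they are the $N_1\leq N$ periodic orbits. Suppose that $m\geq1$. For each $i\leq m$, choose $b_i\in\Delta$ with both sides in $M_i$. By \eqref{MINCLASS}, these points are distinct. Let $p$ be the number of points of $\Delta$ that have a trapped side, and let $\Delta_1$ be the set of the $N-1-m-p$ points that have no trapped side and differ from the $b_i$.

Let $H=\Sigma(x)\neq\emptyset$, and let $B$ be the set of the points of $\Delta_1$ with both sides in $H$. We define a nonempty set $H^*\subset H$. If $B\neq\emptyset$, it is the union of the sets $\{s\}\cup\Sigma(s)$ over the sides $s$ of the points of $B$. If $B=\emptyset$, it is one of the $M_i$ contained in $H$; there is one because $H$ contains a recurrent side. In both cases, $t\in H^*$ implies $\Sigma(t)\subset H^*$.

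We claim that $H=H^*$. Let $t\in H^*$. The point $z_{n_t}(t)$ lies in $I_u(r)$ for a side $u$ of $\tau(t)$, and $u\in\Sigma(t)\subset H^*$ by (c). Suppose that the other side $u'$ of $\tau(t)$ belongs to $H$. Then either $\tau(t)\in B$, or $\tau(t)$ is some $b_i$ and $u'\in M_i=\Sigma(u)$. In both cases $u'\in H^*$. So every edge of $H$ that follows an edge of $H^*$ belongs to $H^*$. As $H$ is strongly connected, the claim follows.

Thus $H$ is one of the $M_i$ or is determined by a nonempty subset of $\Delta_1$. The number of limit sets is therefore at most
\[
N_1+m-1+2^{N-1-m-p}.
\]
If $N_1=0$, this is at most $m-1+2^{N-1-m}\leq2^{N-2}$. If $N_1\geq1$, then $p\geq1$, and part 4) gives $N\geq3$ and $N_1+m-1\leq N-2\leq2^{N-3}$. The total is then at most $2^{N-3}+2^{N-3}=2^{N-2}$.
\qed

\section{Proof of Theorem \ref{CYCLES}}\label{PROOFCYCLES}

Part 1) comes from the connectedness of $X$. For part 2), we shrink the radius of the return system and follow the changes of its graph.

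\subsection{Connectedness of the graph}

Let $\epsilon$ be as in (W2). For a connected component $C$ of $\Gamma$, let $U_C$ be the set of the points $x\in X$ with at least one of the following properties:
\begin{itemize}
\item the orbit of $x$ comes at distance less than $\epsilon$ from a point of $\Delta$ that is a vertex of $C$;
\item $x\in\X$ and $\omega(x)$ is a periodic orbit that is a vertex of $C$.
\end{itemize}
The sets $U_C$ are nonempty. By Lemma \ref{PERIODIC} and the continuity of $f$ outside $\Delta$, they are open and cover $X$.

They are also pairwise disjoint. Indeed, suppose that an orbit comes at distance less than $\epsilon$ from $c\in\Delta$. Unless it stops at $c$, it starts a walk at $c$. If it later comes at distance less than $\epsilon$ from $c'\in\Delta$, this walk reaches $c'$, by (W2). If it converges to $\Orb_i$, the walk is finite, since $\dist(\Orb_i,\Delta)>2r_0$. Its last edge is then a trapped side that ends at $\Orb_i$. So $c$, $c'$ and $\Orb_i$ belong to the same component. Since $X$ is connected, there is only one component.

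\subsection{Slides}

Consider a return system of radius $r$ and an accumulating side $s$. Suppose that
\begin{equation}\label{SLIDE}
\overline{f^{n_s}(I_s(r))}\subset I_t(r)
\end{equation}
for some side $t$ of $\tau(s)$. Then $t\in\Sigma(s)$ by (c), so $t$ is not trapped. Also $t\neq s$, since otherwise $R_s$ would lie in the compact set $\bigcup_{j=1}^{n_s}\overline{f^j(I_s(r))}$, which avoids $\Delta$. Replacing $(n_s,\tau(s))$ by $(n_s+n_t,\tau(t))$ preserves (i), (ii) and (iii). We say that the new return system is obtained by \emph{sliding $s$ along $t$}.

\begin{lemma}\label{INDUCTION}
Every return system is the first term of an infinite sequence of return systems with the following properties. Each one is obtained from the previous one by a slide or by halving the radius, and $n_s\to\infty$ for every accumulating side $s$.
\end{lemma}

\begin{proof}
For $s$ accumulating, let $\delta_s:=|z_{n_s}(s)-\tau(s)|\in(0,r]$. The interval $\overline{f^{n_s}(I_s(r))}$ contains $z_{n_s}(s)$ and has length at most $r/3$. So, if $\delta_s>r/3$, then \eqref{SLIDE} holds for some $t$. We slide $s$ as long as $\delta_s>r/3$. This process stops. Otherwise, each point of $R_s$ would lie at distance more than $r/3$ from $\Delta$, or in one of the finitely many compact sets that appear in (i) at the start of the process. Then $s$ would not be accumulating.

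Treating the accumulating sides one after the other, we reach a system in which $\delta_s\leq r/3$ for all of them. Since $r/3+r/6=r/2$, the same data form a return system of radius $r/2$. We repeat this procedure indefinitely. Then $\delta_s\to0$, and $n_s\to\infty$ because $R_s$ avoids $\Delta$.
\end{proof}

\subsection{End of proof of Theorem \ref{CYCLES}}

Put $H:=\Sigma(K)$, $E:=E_K$ and $H^-:=H\setminus E$. If $t\in H$, then $\Sigma(t)\subset H$. If moreover $\Sigma(t)$ contains some $s\in E$, then $\Sigma(t)\supset\Sigma(s)=H$, so $t\in E$. Therefore edges of $H$ slide only along edges of $H$, and edges of $H^-$ slide only along edges of $H^-$.

We have $H=\Sigma(d(s))$ for $s\in E$. By (c) and Lemma \ref{OMEGA} b), $H$ is strongly connected in every return system. In particular, its vertex set is always $\{c(t):t\in H\}$. Let $Q$ be the graph obtained from $H$ by contracting all the edges of $H^-$. It is strongly connected, its set of edges is $E$, and its cycles are the restrictions to $E$ of the cycles of $H$.

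Suppose that part 2) is false. Then $Q$ has no more edges than vertices, so exactly one edge of $Q$ ends at each vertex. Follow the sequence of Lemma \ref{INDUCTION}. Sliding an edge of $H^-$ along another one does not change the partition of the vertices into connected components of $H^-$. Sliding an edge of $E$ along an edge of $H^-$ moves its end inside one such component. So $Q$ does not change as long as no edge of $E$ slides along an edge of $E$.

Consider the first slide, if any, of some $s\in E$ along some $t\in E$. Let $v$ be the vertex of $Q$ where $s$ ends and $t$ starts. Since $t\neq s$, the edge $t$ does not end at $v$. After the slide no edge of $Q$ ends at $v$, which contradicts strong connectedness. Hence all the slides of edges of $H$ are along edges of $H^-$.

Now let $\epsilon$ be smaller than $r_0$ and than the distance to $\Delta$ of the sets in (i) for the initial system, and let $U:=\bigcup_{e\in E}I_e(\epsilon)$. Initially we have
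\[
\overline{f^j(I_s(r))}\cap U=\emptyset\qquad\forall\,s\in H,\quad 1\leq j<n_s.
\]
This is preserved when the radius is halved. It is also preserved when $s$ slides along $t\in H^-$, by \eqref{SLIDE} and because $I_t(r)\cap U=\emptyset$. For $s\in E$ we have $n_s\to\infty$, so $R_s$ avoids $U$. This contradicts $s\in\Sigma(s)$.
\qed

\section{Proof of Theorem \ref{SHARP}}\label{PROOFSHARP}

We now reverse the procedure of Section \ref{PROOFCYCLES}: we prescribe the slides, and construct a smooth map from them. In this section $X=[0,N]$ and $c_i=i$.

\subsection{Realization of a sequence of slides}

\begin{definition}[Scheme]
A \emph{scheme} consists of the following data.
\begin{itemize}
\item A finite set $T$ of \emph{test edges}. They have an end but no origin, and will correspond to additional orbits.
\item Initial ends $\tau_0:S\cup T\to\Delta$, such that $\tau_0(c_i^+)=\tau_0(c_{i+1}^-)$ for $1\leq i\leq N-2$ and $\tau_0(s)=\tau_0(c_1^-)$ for $s\in T$.
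\item An infinite sequence of slides. At step $k\geq1$, an edge $s_k\in S\cup T$ slides along a side $t_k\neq s_k$ of the point $\tau_{k-1}(s_k)$. This means that $\tau_k(s_k)=\tau_{k-1}(t_k)$, the other ends being unchanged.
\end{itemize}
We write $s\to t$ if $(s_k,t_k)=(s,t)$ for infinitely many $k$, and $\Rightarrow$ for the transitive closure of $\to$.
\end{definition}

\begin{proposition}\label{REALIZE}
For every scheme, there are a PCIM $f$ with $C^\infty$ branches and points $y_s$, $s\in S\cup T$, with $y_s=d(s)$ for $s\in S$, such that:

\noindent a) If $s$ slides infinitely often, then $y_s\in\X$ and $\Sigma(y_s)=\{t:s\Rightarrow t\}$. Otherwise $y_s\notin\X$.

\noindent b) If a side $s$ slides infinitely often and no side ever slides along $s$, then infinitely many points of $R_s$ lie outside $\bigcup_{t\in S\setminus\{s\}}G_t$.

\noindent c) We have $D=\{d(s):s\in S\}$, and for each $s\in T$ the map $f$ is equal to $y_s$ on some open interval.

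\noindent d) Suppose that the scheme begins with finitely many slides of sides, in which each side slides at least once, and that only test edges slide afterwards. Then one can also require that $d(s)\notin R_t$ for all distinct sides $s$ and $t$.
\end{proposition}

\begin{proof}
Define words $w_k(s)$, whose letters are positive integers, as follows. The word $w_0(s)$ is empty, $w_k(s_k)$ is the concatenation $w_{k-1}(s_k)\,k\,w_{k-1}(t_k)$, and the other words are unchanged at step $k$. Let $w(s)$ be the limit word. It is infinite if and only if $s$ slides infinitely often.

\smallskip
\noindent\emph{The induction.} After step $k$ we shall have a map $g$ with $C^\infty$ branches, points $y_s$, and disjoint compact intervals $J_1,\dots,J_k$ with $J_l\subset I_{t_l}(2^{-l-2})$, such that:
\begin{enumerate}
\item[(A)] for each $s\in S$, the map $g$ is equal to $y_s$ on some interval $I_s(\rho)$;
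\item[(B)] for each $s\in S\cup T$, the $g$-orbit of $y_s$ visits successively the interiors of the intervals $J_l$, with $l$ running through $w_k(s)$, at points where $g'\neq0$; its next point is $\tau_k(s)$.
\end{enumerate}
For $k=0$, take $y_s=\tau_0(s)$, and let $g$ be constant on each piece, with the value imposed by (A).

Let $(s,t)=(s_k,t_k)$. Choose $\rho<2^{-k-2}$ such that (A) holds with this $\rho$ for all sides, and such that the closed $\rho$-neighborhood of $\Delta$ avoids $J_1,\dots,J_{k-1}$. Let $m$ be the length of $w_{k-1}(s)$. By (B), $g^m$ is a diffeomorphism from a neighborhood of $y_s$ onto a neighborhood of $c(t)$. So there are points $y'$, arbitrarily close to $y_s$, such that $p:=g^m(y')\in I_t(\rho/2)$, and whose first $m$ iterates, starting with $y'$, behave as in (B). We make two changes.

First, we replace $y_s$ by $y'$. If $s\in S$, we also add $(y'-y_s)\varphi$ to $g$. Here $\varphi$ is a smooth function on the piece adjacent to $s$, chosen before $y'$, that vanishes outside $I_s(\rho)$ and is equal to $1$ near $c(s)$.

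Second, we choose a compact interval $J_k\subset I_t(\rho)$ with $p$ in its interior. Since $t\neq s$, the map is still equal to $y_t$ on $J_k$. We add to it $\kappa(x-p)\psi(x)$, where $\kappa\neq0$ and $\psi$ is smooth, supported in $J_k$, and equal to $1$ near $p$.

Neither change affects $J_1,\dots,J_{k-1}$. The new map sends $p$ to $y_t$ with nonzero derivative, so (A) and (B) hold at step $k$. Choosing first $y'$ and then $\kappa$, we can make the displacement of $y_s$ and the $C^k$ norm of the changes as small as we wish.

\smallskip
\noindent\emph{The limit.} We take the changes so small that the points $y_s$ converge, and that the branches converge in $C^\infty$ to those of a map $f$, arbitrarily $C^1$-close to the initial one. Then $f$ is a PCIM, and $d(s)=y_s$ for $s\in S$ by (A). The map is not modified on $J_l$ after step $l$. The points whose orbit begins by visiting the interiors of the intervals listed in $w_k(s)$ form an open set. So, if the later displacements are small enough, the limit point $y_s$ belongs to this set for every $k$. Consequently, the $f$-orbit of $y_s$ visits the interiors of the intervals listed in $w(s)$. If $w(s)$ is finite, $y_s$ is moved only finitely many times, and its orbit ends in $\Delta$.

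\smallskip
a) Let $w(s)$ be infinite. Then $y_s\in\X$, and $t\in\Sigma(y_s)$ if and only if $w(s)$ contains infinitely many different letters $k$ with $t_k=t$. This holds if $s\to t$. By Lemma \ref{OMEGA} a), it then holds if $s\Rightarrow t$. Conversely, by construction, a letter $k$ occurs in $w(s)$ only if there is a chain of slides from $s$ to $t_k$, made at steps $\geq k$ and ending with the slide $(s_k,t_k)$. For large $k$, all these slides occur infinitely often, so $s\Rightarrow t_k$.

b) If $s_k=s$, the same observation shows that the letter $k$ occurs in $w(t)$ for no side $t\neq s$. So the interior of $J_k$ meets $R_s$ and avoids $G_t$.

c) So far $f$ is constant on $[0,1/2]$ and on $[N-1/2,N]$, and these intervals avoid all the $J_l$. On the first one, the constant is as close as we wish to $d(c_1^-)$ and to the points $y_s$, $s\in T$. On the second one, it is as close as we wish to $d(c_{N-1}^+)$. By adding small multiples of fixed bump functions supported in these intervals, we obtain $f(0)=d(c_1^-)$, $f(N)=d(c_{N-1}^+)$ and the required intervals of constancy. The orbits of the points $y_s$ do not change.

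d) After the last slide of a side, we insert the following operation for each side $s$ in turn. The point $y_s$ is in the interior of some $J_l$, and $g'(y_s)\neq0$. Take $y'\neq y_s$ very close to $y_s$, and put $h:=|y'-y_s|/2$. Add to $g$ the function
\[
\big(g(y_s)-g(y')\big)\,\chi\big((x-y')/h\big),
\]
where $\chi$ is a fixed smooth function supported in $[-1,1]$ and equal to $1$ near $0$. Its support contains no point of the current finite orbits. Its derivative is at most $2\sup|\chi'|\sup|g'|$, which is as small as we wish if the previous changes were small enough in $C^1$. The new map sends $y'$ to $g(y_s)$, with nonzero derivative. Now replace $y_s$ by $y'$, as in the first change above. Properties (A) and (B) are preserved, and $y'$ belongs to no other ray. The later operations and steps do not put it on another ray. We then resume the induction.
\end{proof}

\subsection{Maps with $3^{N-1}$ limit sets}

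Put $n:=N-1$, and read the indices of the points of $\Delta$ modulo $n$. Let $\tau_0(c_i^-)=c_i$ and $\tau_0(c_i^+)=c_{i+1}$. First slide each $c_i^+$ along the loop $c_{i+1}^-$, and then each $c_i^-$ along $c_i^+$. Now both sides of $c_i$ end at $c_{i+1}$.

There are $3^n$ sets $H\subset S$ that contain at least one side of each point of $\Delta$, and all of them are strongly connected. For each one, take a test edge that slides forever along edges of $H$, using each of them infinitely often. The test edges slide in turn, and the sides do not slide any more. By Proposition \ref{REALIZE} a) and Lemma \ref{OMEGA}, the corresponding point has the limit set $\bigcup_{s\in H}R_s$. By d), these sets are distinct, and by c) each of them is the limit set of the points of an open interval. By Theorem \ref{MAIN} there are no others. This proves part 1) of Theorem \ref{SHARP}.

\subsection{Maps with isolated rays}\label{BLOCKS}

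A \emph{block} of size $n$ consists of points $p_1,\dots,p_n$ of $\Delta$ and of $n+1$ sides $a_1,\dots,a_n,\alpha$. The side $a_i$ goes from $p_i$ to $p_{i+1}$, with indices modulo $n$, and $\alpha$ is a loop at $p_n$. The remaining sides of $p_1,\dots,p_{n-1}$ are called the \emph{free sides} of the block. A \emph{round} of the block is the following sequence of slides. For $i=1,\dots,n$:
\begin{itemize}
\item slide $\alpha$ along $a_{i-1}$, so that it ends at $p_i$;
\item slide $a_{i-1}$ successively along $a_i,\dots,a_{n-1}$ and $\alpha$ (only along $\alpha$ if $i=n$), which takes its end from $p_i$ to $p_n$ and back to $p_i$.
\end{itemize}
No edge slides along itself, and the round restores the initial ends. If infinitely many rounds are made, then $\alpha\to a_i\to\alpha$ for all $i$. If the sides of the block make no other slides, it follows that $\Sigma(s)=\{a_1,\dots,a_n,\alpha\}$ for each of them.

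Let $n=N-1$. We place a block on the whole of $\Delta$ by taking $p_i=c_i$, $a_i=c_i^-$ and $\alpha=c_n^+$. These $N$ sides are adjacent to different pieces. So this choice is allowed, and it determines the initial ends of the $N-2$ free sides. Let $M$ be the set of the sides of the block, and let $F$ be the set of the free sides. Take one test edge $s_A$ for each $A\subset F$.

The scheme makes infinitely many rounds. Between two rounds, each free side and each test edge slides once around the circuit $a_1,\dots,a_n$. In addition, for each $e\in A$, the edge $s_A$ slides along this circuit to $c(e)$, and then along $e$.

By Proposition \ref{REALIZE}, $D\subset\X$, $\Sigma(s)=M$ for every side $s$, and $\Sigma(y_{s_A})=M\cup A$. There is no trapped side, hence no periodic orbit in $\X$. The only transitive Cantor set is $K:=G_\alpha$, and it is $\X$-minimal by Theorem \ref{MAIN}. We have $G_s=K$ for $s\in M$ and $G_e=K\cup R_e$ for $e\in F$. So the limit sets are exactly
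\[
\omega(y_{s_A})=K\cup\bigcup_{e\in A}R_e,\qquad A\subset F,
\]
and $\Lambda$ is the largest of them. If $R_e$ met $K$ or another ray, all its later points would lie in that set, which contradicts b). Hence these $2^{N-2}$ sets are distinct. The rays $R_e$ accumulate only on $K$, so their points are isolated in $\Lambda$. Together with c), this proves part 2).

\subsection{Maps with nested Cantor sets}

For each minimal element $q$ of $P$, take a block, and let $E_q$ be its set of sides. For each non-minimal $p$ and each ordered pair $(q,q')$ of minimal elements below $p$, possibly equal, allocate to $p$ two free sides of the block $q$, ending at points of the block $q'$. Let $E_p$ be the set of all the sides allocated to $p$. We choose the sizes of the blocks so that each free side is allocated exactly once.

If $P$ has a least element, there is a single block, of size $2\,\#P-1$. We place it as in Subsection \ref{BLOCKS}, with $N=2\,\#P$. In general, we insert an auxiliary point of $\Delta$ between any two consecutive points of the blocks. Each piece is then adjacent to exactly one point of a block, so the ends above can be prescribed freely. They determine the ends of the sides of the auxiliary points.

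Put $H_p:=\bigcup_{p'\leq p}E_{p'}$ for $p\in P$. If $p$ is not minimal and $e\in E_p$, then $H_p\setminus\{e\}$ is strongly connected, because the sides were allocated in pairs, and the end of $e$ is one of its vertices. So $e$ can slide around a closed walk that uses exactly these edges, which restores its end. The scheme repeats forever the following list: one round of each block; one such tour for each allocated side; and, for each side of an auxiliary point, one turn around the circuit of the block where it ends.

By Proposition \ref{REALIZE}, $D\subset\X$ and $\Sigma(s)=H_p$ for all $p\in P$ and $s\in E_p$. These sides are recurrent. The sides of the auxiliary points are not, since nothing slides along them. We have $H_p\subset H_{p'}$ if and only if $p\leq p'$. By Lemma \ref{CANTOR}, the transitive Cantor sets form a copy of $P$. This proves part 3).
\qed

\section{Proof of Theorem \ref{MONOTONE}}\label{PROOFMONO}

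Let $\Delta'\supset\Delta\cup\{c_0,c_N\}$ be a finite set such that $f$ is monotone on each component of $X\setminus\Delta'$.

\begin{lemma}\label{GAPS}
If $x\in\X$ and $\omega(x)$ contains a transitive Cantor set $K$, then $\omega(x)=K$.
\end{lemma}

\begin{proof}
By a gap we mean a bounded component of $\mathbb R\setminus K$. Only finitely many gaps have a closure that meets $\Delta'$. Let $\eta>0$ be smaller than their lengths. If $y$ lies in a gap $(a,b)$ of length less than $\eta$, then $f$ is continuous and monotone on $[a,b]$, and $f(a),f(b)\in K$. So $f(y)$ lies in $K$ or in a gap of length at most $\lambda(b-a)$.

Since $K$ is perfect, there are $a<b$ in $K$ with $b-a<\eta$ and $(a,b)\cap K\neq\emptyset$. The orbit of $x$ enters $(a,b)$, hence it enters $K$ or a gap of length less than $\eta$. As $f(K\setminus\Delta)\subset K$, its distance to $K$ tends to zero.
\end{proof}

Let $s$ be a connection. For small $r$, the map $f^{n_s}$ is monotone on $I_s(r)$. Indeed, if $f^j$ is monotone on $I_s(r)$ and $j<n_s$, its image is a short interval with an endpoint at $z_j(s)$, and $f$ is monotone on it. There are thus two possibilities. Either $f^{n_s}$ is equal to $\tau(s)$ on $I_s(r)$ for all small $r$, or there is a side $\sigma(s)$ of $\tau(s)$ such that $f^{n_s}(I_s(r))\subset I_{\sigma(s)}(r)$ for all small $r$.

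If $C\subset S$ is a periodic orbit of the partially defined map $\sigma$, then $P_C:=\bigcup_{s\in C}R_s$ is a singular periodic orbit. For $s\in C$ and small $r$, every point of $I_s(r)$ belongs to $\X$ and has limit set $P_C$. In particular,
\begin{equation}\label{CAPTURE}
x\in\X\ \text{ and }\ \Sigma(x)\cap C\neq\emptyset\quad\Longrightarrow\quad\omega(x)=P_C.
\end{equation}
Let $P_1,\dots,P_{N_0}$ be the distinct sets $P_C$. The sets $C$ are pairwise disjoint, and their indicator functions belong to $Z_0$. So \eqref{RANK} gives $N_0+N_1+2N_2\leq N$.

\medskip
\noindent\emph{The limit sets.} Let $x\in\X$. If $\Sigma(x)=\emptyset$, then $\omega(x)$ is some $\Orb_i$. If $\Sigma(x)$ contains a recurrent side, then $\omega(x)$ is some $K_j$, by Lemma \ref{GAPS}. In the remaining case, take $y$ as in Lemma \ref{DESCENT} b). Since $y\in\X$, each $s\in\Sigma(y)$ satisfies the second possibility above, and $\sigma(s)\in\Sigma(y)$. Hence $\Sigma(y)$, and therefore $\Sigma(x)$, contains a periodic orbit $C$ of $\sigma$. By \eqref{CAPTURE}, $\omega(x)=P_C$.

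\medskip
\noindent\emph{Minimality.} Write $K_j=\omega(d(s))$ with $s$ recurrent, and let $x\in K_j\cap\X$. Then $\omega(x)\subset K_j$ and $\Sigma(x)\subset\Sigma(s)$. If $\Sigma(x)$ were empty, then $K_j$ would contain some $\Orb_i$, and would be finite by Lemma \ref{PERIODIC}. If $\Sigma(x)$ contained a periodic orbit of $\sigma$, then $K_j$ would be finite by \eqref{CAPTURE}. So $\omega(x)$ is a transitive Cantor set. By Lemma \ref{GAPS} applied to $d(s)$, it is equal to $K_j$. Hence $\overline{\Orb(x)}=K_j$.

\medskip
\noindent\emph{The attractor.} Let $W$ be the union of the orbits of the finitely many points $f_i(e)$ with $e\in\Delta'\cap\overline{X_i}$. For $n\geq1$, the set $\Lambda_n$ is a finite union of compact intervals, possibly points, of length at most $\lambda^n\diam X$ and with endpoints in $W$. This follows by induction: if $A$ is a compact interval that meets $X_i$, each endpoint of $f_i(\overline{A\cap X_i})$ is the image by $f_i$ of an endpoint of $A$ or of a point of $\Delta'$.

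Let $s\in S^*$. For each $n$, one of these intervals contains $I_s(r)$ for some $r>0$, so it has an endpoint in $I_s(\lambda^n\diam X)$. Therefore $s\in\Sigma(W)$. Since $W$ is a finite union of orbits, $s\in\Sigma(x)$ for some $x\in\X$, and $G_s\subset\omega(x)$. By Theorem \ref{ATTRACTOR}, $\Lambda$ is the union of the limit sets.
\qed

\begin{thebibliography}{99}

\bibitem{BPP} Brand\~ao, P., Palis, J. and Pinheiro, V. On the finiteness of attractors for piecewise $C^2$ maps of the interval. arXiv:1506.00276.

\bibitem{CCG} Calder\'on, A., Catsigeras, E. and Guiraud, P. A spectral decomposition of the attractor of piecewise contracting maps of the interval. \emph{Ergodic Theory and Dynamical Systems} {\bf 41} (2021). arXiv:1903.08591.

\bibitem{CV} Calder\'on, A.E. and Villar-Sep\'ulveda, E. Piecewise contracting maps on the interval: Hausdorff dimension, entropy and attractors. arXiv:2309.09154.

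\bibitem{CGMU} Catsigeras, E., Guiraud, P., Meyroneinc, A. and Ugalde, E. On the asymptotic properties of piecewise contracting maps. \emph{Dynamical Systems} {\bf 31} (2016) 107--135.

\bibitem{GN} Gaiv\~ao, J.P. and Nogueira, A. Dynamics of piecewise increasing contractions. arXiv:2007.08014.

\bibitem{GT} Gambaudo, J.M. and Tresser, C. On the dynamics of quasi-contractions. \emph{Bulletin of the Brazilian Mathematical Society} {\bf 19} (1988) 61--114.

\bibitem{NP} Nogueira, A. and Pires, B. Dynamics of piecewise contractions of the interval. \emph{Ergodic Theory and Dynamical Systems} {\bf 35} (2015) 2198--2215.

\bibitem{NPR} Nogueira, A., Pires, B. and Rosales, R.A. Piecewise contractions defined by iterated function systems. arXiv:1408.1663.

\bibitem{P} Pires, B. Symbolic dynamics of piecewise contractions. arXiv:1803.01226.

\bibitem{R} Rauzy, G. \'Echanges d'intervalles et transformations induites. \emph{Acta Arithmetica} {\bf 34} (1979) 315--328.

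\end{thebibliography}

\end{document}
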